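\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The pixel expansion of threshold visual cryptography schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The threshold schemes of Naor and Shamir distribute an image over $n$
transparencies so that any $k$ of them show the image when stacked and
fewer than $k$ reveal nothing. The optimal contrast of these schemes is
well understood, but the minimal pixel expansion has remained open. We
determine it, for every $k$ and all sufficiently large $n$, up to a factor
polynomial in $k$. It is $(4e^{4G/\pi})^k\log n$, where $G$ is Catalan's
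constant. We also determine the exponential trade-off between pixel
expansion and contrast.
\end{abstract}

\maketitle

\section{Introduction}

In a $(k,n)$-threshold visual cryptography scheme a dealer hands one
transparency to each of $n$ participants. Any $k$ of them see a secret
black and white image when they lay their transparencies on top of each
other, while $k-1$ of them learn nothing about it. To make this possible,
every pixel is replaced by several subpixels. The quality of a scheme is
measured by the number of these subpixels, the {\em pixel expansion}, and
by the difference in brightness between a white and a black pixel, the
{\em contrast}. These notions are due to Naor and Shamir \cite{NS}.

The contrast is well understood. Hofmeister, Krause and Simon \cite{HKS}
described its optimal value by a linear program. Following the approach of
Linial and Nisan \cite{LN}, Krause and Simon \cite{KS} related this
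program to Chebyshev approximation and showed that the optimum tends to
$4^{-(k-1)}$ as $n\to\infty$. For later developments see \cite{BIVW,Wi},
and for constructions with nearly optimal contrast see \cite{KuS}.

Much less is known about the pixel expansion, which \cite{HC} calls the
main challenge of the subject. It is $2^{k-1}$ for $n=k$ \cite{NS}. Klein
and Wessler \cite{KW} found it for Droste's extended schemes \cite{Dr}, in
which every set of participants has an image of its own. They also proved
a trade-off between the contrasts of these images and asked for the
minimal pixel expansion for other families of sets. The corresponding
question has been open even for the original threshold schemes. Let
$m(k,n)$ denote their minimal pixel expansion. Naor and Shamir proved
$m(k,n)\le 2^{O(k\log k)}\log n$. Ateniese, Blundo, De Santis and Stinson
\cite{ABDS} reached $O(k(2e)^k\log n)$ under a weaker definition, in which
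the brightness that separates black from white may depend on the set of
participants.

We work with the definition of Naor and Shamir and prove that, for every
$k\ge2$ and all sufficiently large $n$,
$$ c_1k^{-1}B^k\log n\le m(k,n)\le c_2k^{51}B^k\log n,
\qquad B=4e^{4G/\pi}=12.839\ldots $$
Here $G=\sum_{j\ge0}(-1)^j(2j+1)^{-2}$, and $c_1,c_2$ are positive
absolute constants. Since $B>2e$, the two definitions differ by an
exponential factor. We also find the exponential order of the pixel
expansion for every prescribed exponential order of the contrast. The base
$B$ is compatible with a contrast of order $(0.197\ldots)^k$, whereas
contrast of the optimal order $4^{-k}$ raises the base to $16$.

We first describe a random encoding which is secure but sometimes shows
the wrong color, and we remove its errors without losing perfect security.
Then we show that no scheme is substantially better. Finally we combine
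the two bounds and derive the trade-off.

\section{Preliminaries}

The pixels are encoded independently, so we consider only one. Its
encoding is a Boolean $n\times m$ matrix $X$ whose $i$th row describes the
$i$th transparency. We write $1$ for a {\em transparent} subpixel and $0$
for a black one, so that stacking is multiplication. For
$S\subseteq[n]=\{1,\dots,n\}$ let $X_S$ consist of the rows in $S$. The
brightness of their stack is
$$ w_S(X)=\frac1m\sum_{j=1}^m\prod_{i\in S}X_{ij}. $$
In this notation the definition of \cite{NS} reads as follows.

\begin{definition}\label{def}
Let $2\le k\le n$. A $(k,n)$-scheme with pixel expansion $m$ and contrast
$\alpha>0$ consists of two non-empty finite multi-sets $C_0$ (white) and
$C_1$ (black) of Boolean $n\times m$ matrices and a number $\tau$ such
that:
\begin{enumerate}
\item If $|T|=k$, then $w_T(X)\ge\tau+\alpha$ for all $X\in C_0$ and
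$w_T(X)\le\tau$ for all $X\in C_1$.
\item If $|S|<k$ and $X$ is drawn uniformly from $C_c$, then the
distribution of $X_S$ does not depend on the color $c$.
\end{enumerate}
The least possible $m$ is denoted by $m(k,n)$.
\end{definition}

Two probability measures $\mu_0,\mu_1$ on $[0,1]$ form a {\em matching
pair} if their moments of order less than $k$ agree. The next construction
is a continuous form of the symmetric schemes of \cite{HKS,KS}, with
columns sampled at random as in the probabilistic schemes of \cite{Ya}.

\begin{construction}\label{random}
Let $\mu_0,\mu_1$ be a matching pair. To encode the color $c$, draw
$p_1,\dots,p_m$ independently from $\mu_c$. Then choose the entries of $X$
independently, with $X_{ij}=1$ with probability $p_j$. We denote the
resulting probability by $P_c$.
\end{construction}

The probability of a pattern on $s$ entries of a column is the integral of
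a polynomial of degree $s$. Hence the security condition (2) holds. The
expected brightness of $k$ stacked rows is $\int p^k\,d\mu_c$, but
condition (1) can fail.

Our bounds are expressed by two functions. Logarithms are natural and
$\log^+=\max(\log,0)$. Let $\omega$ be the distribution of
$p(\theta)=(1+\cos\theta)/2$ for uniform $\theta\in[0,2\pi]$. It has the
density $1/(\pi\sqrt{p(1-p)})$ and satisfies
$\int\log p\,d\omega=\int\log(1-p)\,d\omega=-\log4$. For $0<t\le1$ put
$$ \gamma(t)=\frac14\exp\Bigl(-\int\log^+\frac pt\,d\omega(p)\Bigr),
\qquad \beta(t)=\frac{t}{\gamma(t)^2}. $$

\begin{lemma}\label{functions}
The function $\gamma$ is continuous and strictly increasing with
$\gamma(1)=\frac14$. The quotient $t/\gamma(t)$ is increasing and greater
than $1$. The function $\beta$ decreases on $(0,\frac12]$ and increases on
$[\frac12,1]$, with $\beta(\frac12)=B$ and $\beta(1)=16$.
\end{lemma}

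\begin{proof}
The derivatives of $\log\gamma$ and $\log\beta$ with respect to $\log t$
are $\omega((t,1])$ and $1-2\omega((t,1])$, and $\omega$ has median
$\frac12$. Moreover $\log(t/\gamma(t))=\int\log^+(t/p)\,d\omega$. The value
$\beta(\frac12)$ comes from the classical integral
$$ \int\log^+(2p)\,d\omega=\frac1\pi\int_0^{\pi/2}\log(1+\cos\theta)\,
d\theta=\frac{2G}\pi-\frac{\log2}2. $$
\end{proof}

\section{An Upper Bound for the Pixel Expansion}

Throughout this section we fix $2\le k\le n$ and $\frac12\le t\le1$. We
shall use columns for which a stack of $k$ entries has variance $O(t^k)$,
while its mean differs by $\gamma(t)^k$ between the two colors. This
explains the definition of $\beta$. Let $\nu$ be the probability measure
proportional to $\min(1,t/p)^k\,d\omega(p)$. The mass of the latter
measure lies between $\frac12$ and $1$.

\begin{lemma}\label{pair}
There is a matching pair with $\frac12\nu\le\mu_c\le\frac32\nu$ for
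$c=0,1$ and
$\int p^k\,d\mu_0-\int p^k\,d\mu_1=\gamma(t)^k$.
\end{lemma}

\begin{proof}
Let $h$ be the outer function on the unit disc with
$|h(e^{i\theta})|=\min(1,t/p(\theta))^k$ almost everywhere and $h(0)>0$
\cite[Chapter 17]{Ru}. It is bounded and analytic, and $\log h(0)$ is the
mean of $\log|h|$ on the circle. Thus $h(0)=(4\gamma(t))^k$. Let $\psi$ be
the image of the signed measure
$\operatorname{Re}(e^{ik\theta}h(e^{i\theta}))\,d\theta/2\pi$ under
$\theta\mapsto p(\theta)$. Then $|\psi|\le\nu$.

The real trigonometric polynomial $p(\theta)^s$ has degree $s$, and its
coefficient of $e^{-is\theta}$ is $4^{-s}$. Therefore $\int p^s\,d\psi=0$
for $0\le s<k$ and $\int p^k\,d\psi=4^{-k}h(0)$. Take
$\mu_0=\nu+\psi/2$ and $\mu_1=\nu-\psi/2$.
\end{proof}

We apply Construction \ref{random} to this pair. Every matrix then has
positive probability. For a given color $c$ let $y\in\{0,1\}^n$ be a
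random column. For functions of $y$ we use the inner product
$\langle\phi,\phi'\rangle=\E\phi\phi'$, its norm, and the orthogonal
projections $\Pi_S\phi=\E(\phi\mid y_S)$.

For $|T|=k$ the function $\phi_T=\prod_{i\in T}y_i$ satisfies
\begin{equation}\label{variance}
\|\phi_T\|^2=\int p^k\,d\mu_c\le3t^k.
\end{equation}
Since $\mu_c([\frac14,\frac12])\ge\frac12\omega([\frac14,\frac12])
=\frac1{12}$, each pattern on at most $k$ entries has probability at least
$4^{-k-2}$. Hence
\begin{equation}\label{sup}
\max|\phi|\le2^{k+2}\|\phi\|
\quad\text{if $\phi$ depends on at most $k$ entries.}
\end{equation}

We need to know that one further entry of a column says little about the
other entries. For $0\le s\le k-2$ put $\zeta_s=12/\min(s+1,k-1-s)$.

\begin{lemma}\label{step}
Let $|S|=s\le k-2$ and $i\notin S$. If $\phi$ does not depend on $y_i$,
then
$$ \|\phi-\Pi_{S\cup\{i\}}\phi\|^2\ge
\frac{\|\phi-\Pi_S\phi\|^2}{1+\zeta_s}. $$
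\end{lemma}

\begin{proof}
We condition on a value of $y_S$ with $a$ ones and $b$ zeros. We claim
that the parameter $p$ of the column then satisfies
\begin{equation}\label{posterior}
\Var p\le\zeta_s\,\E\,p(1-p).
\end{equation}
With $\nu$ in place of $\mu_c$, the conditional density of $p$ would be
proportional to
$$ f(p)=p^{a-1/2}(1-p)^{b-1/2}\min(1,t/p)^k. $$
Put $p_0=(a+\frac12)/(s+1)$. We have $(p(1-p)f)'=-gf$ with
$$ g(p)=(s+1)(p-p_0)+k(1-p)\mathbf 1_{p>t}. $$
Integration by parts gives, for $u=\min(p_0,t)$,
\begin{equation}\label{parts}
\int_0^1(p-u)gf\,dp=\int_0^1p(1-p)f\,dp.
\end{equation}

If $p_0\le t$, then $(p-u)g(p)\ge(s+1)(p-u)^2$ for all $p$. If $p_0>t$,
this still holds for $p\le t$, and for $p>t$ we use
$$ g(p)=(b+\tfrac12)p+(k-a-\tfrac12)(1-p)\ge(k-1-s)(1-p) $$
together with
$$ \int_t^1(p-t)^2f\,dp\le4\int_t^1(p-t)(1-p)f\,dp. $$
To verify the last inequality, note that
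$(p-t)\bigl(4(1-p)-(p-t)\bigr)/\sqrt{1-p}$ has integral zero over $[t,1]$
and changes sign once, from positive to negative, while $f(p)\sqrt{1-p}$
decreases on this interval. In both cases \eqref{parts} yields
$$ \int_0^1(p-u)^2f\,dp\le\frac{\zeta_s}3\int_0^1p(1-p)f\,dp. $$
Passing from $\nu$ to $\mu_c$ changes the ratio of the two integrals by a
factor of at most $3$. This proves \eqref{posterior}.

Under the same conditioning we have $\Cov(\phi,y_i)=\Cov(\phi,p)$ and
$\Var y_i=\Var p+\E\,p(1-p)$. As $y_i$ takes only two values,
$$ \Var\E(\phi\mid y_i)=\frac{\Cov(\phi,y_i)^2}{\Var y_i}
\le\frac{\Var p}{\Var y_i}\Var\phi\le\frac{\zeta_s}{1+\zeta_s}\Var\phi. $$
We subtract this from $\Var\phi$ and average over $y_S$.
\end{proof}

Simply discarding the matrices that show the wrong color would destroy
security. We first single out a set of admissible views of $k-1$
participants, the same for both colors. It is chosen so that, given {\em
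any} admissible view, all other views are very likely admissible too. Put
$r=k-1$ and, for $0\le s\le r$,
\begin{gather*}
\kappa_s=\prod_{i=0}^{s-1}\frac1{1+\zeta_i},\qquad
R=\frac{\beta(t)^{-k/2}}{16},\\
R_s=R\sqrt{1-\kappa_s(1-s/k)},\qquad
\sigma=\frac{R\kappa_r}{2k}.
\end{gather*}
Since $\sum_i\zeta_i\le24(1+\log k)$, we have $\kappa_r\ge(ek)^{-24}$. We
choose
\begin{equation}\label{m}
m=\bigl\lceil24\sigma^{-2}\log\bigl(4(2n^2)^k5^{2^k}\bigr)\bigr\rceil
=O\bigl(k^{51}\beta(t)^k(\log n+2^k)\bigr).
\end{equation}

For a matrix $X$ and $|S|\le r$ define a function of $y_S$ by
$$ z_S(y_S)=\frac{\text{proportion of the columns of $X_S$ equal to $y_S$}}
{\text{probability of $y_S$}}-1. $$
Neither $z_S$ nor $\|z_S\|$ depends on $c$. Let $\Gamma$ be the set of
$r\times m$ matrices with $\|z_S\|\le R_{|S|}$ for every set $S$ of rows.
Let $\mathcal G_c$ be the set of $n\times m$ matrices $X$ such that
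$X_S\in\Gamma$ whenever $|S|=r$ and
\begin{equation}\label{good}
\Bigl|w_T(X)-\int p^k\,d\mu_c\Bigr|\le\frac{\gamma(t)^k}4
\quad\text{whenever }|T|=k.
\end{equation}
These sets are invariant under permutations of the rows. Write $F=[r]$.

\begin{lemma}\label{closed}
The set $\Gamma$ is not empty, and for all $V\in\Gamma$ and $c=0,1$,
$$ P_c(X\notin\mathcal G_c\mid X_F=V)\le\tfrac12(2n)^{-k}. $$
\end{lemma}

\begin{proof}
For a function $\phi$ of a column, let $\Delta\phi$ be its average over
the columns of $X$ minus the unconditional mean $\E\phi$. If $\phi$
depends only on $y_S$ with $|S|\le r$, then
$\Delta\phi=\langle z_S,\phi\rangle$. In particular $\Pi_Sz_F=z_S$ for
$S\subseteq F$.

Given $X_F=V$, the columns are independent and $\Delta\phi$ has mean
$\Delta\Pi_F\phi=\langle z_F,\phi\rangle$. Suppose that $\|\phi\|=1$ and
that $\phi$ depends on at most $k$ entries. Since $R\le2^{-k-4}$,
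inequality \eqref{sup} gives $|z_F|\le1$. The conditional variances of the
$m$ values of $\phi$ therefore sum to at most
$m(1+\langle z_F,\phi^2\rangle)\le2m$. Each value differs from its mean by
at most $2^{k+3}\le1/\sigma$. By Bernstein's inequality,
\begin{equation}\label{bernstein}
|\Delta\phi-\langle z_F,\phi\rangle|\le\sigma/2
\end{equation}
fails with conditional probability at most $2e^{-m\sigma^2/24}$.

We apply this to $\phi_T/\|\phi_T\|$ for all $|T|=k$. For every $S$ with
$1\le|S|\le r$ we also apply it to a $\frac12$-net, of size at most
$5^{2^k}$, in the unit sphere of the functions of $y_S$. These are at most
$n^k5^{2^k}$ functions. By \eqref{m}, all of them satisfy
\eqref{bernstein} except with probability $\frac12(2n)^{-k}$. We show that
$X\in\mathcal G_c$ in this event.

First, \eqref{variance} gives
$|\Delta\phi_T|\le(R+\sigma)\|\phi_T\|\le4Rt^{k/2}=\gamma(t)^k/4$, which is
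\eqref{good}. Next let $|S|=s\le r$. If $S\subseteq F$, then
$\|z_S\|\le R_s$ because $V\in\Gamma$. Otherwise $a=|S\cap F|<s$. We add
the elements of $S\setminus F$ to $S\cap F$ one at a time and obtain from
Lemma \ref{step}
$$ \|z_F\|^2-\|\Pi_Sz_F\|^2\ge
\frac{\kappa_s}{\kappa_a}\bigl(\|z_F\|^2-\|z_{S\cap F}\|^2\bigr). $$
Consequently
\begin{align*}
\|\Pi_Sz_F\|^2&\le\Bigl(1-\frac{\kappa_s}{\kappa_a}\Bigr)R^2
+\frac{\kappa_s}{\kappa_a}R_a^2=R^2\bigl(1-\kappa_s(1-a/k)\bigr)\\
&\le R_s^2-2R\sigma.
\end{align*}
As $R_s\le R$, this implies $\|\Pi_Sz_F\|\le R_s-\sigma$. The net gives
$\|z_S-\Pi_Sz_F\|\le\sigma$, so $\|z_S\|\le R_s$, as required.

The same argument without conditioning, that is, with $\emptyset$ in place
of $F$ and $z_\emptyset=0$, shows $P_c(\mathcal G_c)>0$. Hence
$\Gamma\ne\emptyset$.
\end{proof}

Now we restore exact security by reweighting $\mathcal G_c$. We use
Hoeffding's decomposition \cite{Ho}. The idea of inverting a perturbed
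operator in the maximum norm is familiar from fractional graph
decompositions, see for example \cite{BD}.

\begin{lemma}\label{repair}
There is a probability distribution on $\mathcal G_c$ under which any $r$
rows have the distribution $P_c(X_F\in\cdot\mid X_F\in\Gamma)$.
\end{lemma}

\begin{proof}
Expectations refer to $P_c$. Let $\mathcal V$ be the space of real
functions on $r\times m$ Boolean matrices which are symmetric in the rows
and vanish outside $\Gamma$, with the maximum norm.

Given $\mathbf p=(p_1,\dots,p_m)$, the rows of $X$ are independent and
identically distributed. For $g\in\mathcal V$ and $U\subseteq[n]$ with
$|U|\le r$, let $g^U(\mathbf p,X)$ be the expected value of $g$ on the rows
of $X_U$ together with $r-|U|$ new rows from this distribution. For
$|S|\le r$ put
$$ g_S=\sum_{U\subseteq S}(-1)^{|S\setminus U|}g^U. $$
Then $\sum_{S\subseteq F}g_S=g(X_F)$. Averaging $g_S$ over one row in $S$
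gives zero, so $\E(g_S\mid\mathbf p,X_F)=0$ for $S\not\subseteq F$. Define
$$ \mathcal Eg=\E\Bigl(\sum_{S\subseteq[n],\,|S|\le r}g_S\Bigm|X\Bigr). $$
This is a symmetric function of the rows of $X$, it is linear in $g$, and
$$ \E(\mathcal Eg\mid X_F)=g(X_F),\qquad
|\mathcal Eg|\le\sum_{s\le r}\binom ns2^s\|g\|_\infty
\le(2n)^k\|g\|_\infty. $$

The operator
$\mathcal Lg=\E(\mathbf 1_{\mathcal G_c}\,\mathcal Eg\mid X_F)$ maps
$\mathcal V$ into itself, and Lemma \ref{closed} gives
$\|\mathcal Lg-g\|_\infty\le\frac12\|g\|_\infty$. Thus $\mathcal L$ has an
inverse of norm at most $2$. By the same lemma, the function
$d=\mathbf 1_\Gamma-P_c(\mathcal G_c\mid X_F)$ in $\mathcal V$ has norm at
most $\frac12(2n)^{-k}$. It follows that
$$ q=\mathbf 1_{\mathcal G_c}\,(1+\mathcal E\mathcal L^{-1}d) $$
is non-negative. It is symmetric in the rows, and
$\E(q\mid X_F)=\mathbf 1_\Gamma$. After normalization, $qP_c$ is the
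required distribution.
\end{proof}

\begin{theorem}\label{upper}
For $2\le k\le n$ and $\frac12\le t\le1$ there is a $(k,n)$-scheme with
contrast $\frac12\gamma(t)^k$ and pixel expansion
$O(k^{51}\beta(t)^k(\log n+2^k))$. The implied constant is absolute.
\end{theorem}

\begin{proof}
The distribution of $r$ rows in Lemma \ref{repair} is the same for both
colors. So the pairs of probability distributions on $\mathcal G_0$ and
$\mathcal G_1$ which agree on every $r$ rows form a non-empty polytope. It
is defined over the rationals and thus has a rational point. Clearing
denominators gives multi-sets $C_0,C_1$ that satisfy condition (2) of
Definition \ref{def}. Condition (1) follows from \eqref{good} and Lemma
\ref{pair}, and the pixel expansion is given by \eqref{m}.
\end{proof}

\section{A Lower Bound for the Pixel Expansion}

The {\em density} of a column is its proportion of ones. The {\em profile}
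of a matrix is the distribution of the density of a uniformly chosen
column. We shall extract a matching pair of profiles from arbitrary
schemes and estimate the difference of their $k$th moments from both
sides. The upper estimate is a weighted form of the Chebyshev argument in
\cite{KS}. It uses the polynomials of Bernstein and Szeg\H{o}
\cite[\S2.6]{Sz}.

\begin{lemma}\label{chebyshev}
Let $k\ge4$ and let $\mu_0,\mu_1$ be a matching pair with
$\int p^{k-3}(1-p)^2\,d\mu_1=u^{k-3}$, where $u>0$. Then
$$ \int p^k\,d\mu_0-\int p^k\,d\mu_1\le2\gamma(u)^{k-3}. $$
\end{lemma}

\begin{proof}
The polynomial $\rho(p)=1+(p/u)^{k-3}(1-p)^2$ has degree $k-1$, so its
integral is $2$ under both measures. It is positive on $[0,1]$. By the
Fej\'er--Riesz theorem \cite[\S1.2]{Sz} we have
$\rho(p(\theta))=|h(e^{i\theta})|^2$ for a real polynomial $h$ of degree
$k-1$ without zeros in the closed unit disc. From
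$\rho(p)\ge(1-p)^2\max(1,p/u)^{k-3}$ we get
$$ h(0)^2=\exp\int\log\rho\,d\omega\ge\tfrac1{16}(4\gamma(u))^{-(k-3)}. $$

The function $\operatorname{Re}(e^{-ik\theta}h(e^{i\theta})^2)$ is
$h(0)^2\cos k\theta$ plus a cosine polynomial of lower degree. It thus
equals $Q(p(\theta))$ for a polynomial $Q$ of degree $k$ with leading
coefficient $2^{2k-1}h(0)^2$, and $|Q|\le\rho$ on $[0,1]$. Therefore
$$ 2^{2k-1}h(0)^2\int p^k\,d(\mu_0-\mu_1)=\int Q\,d(\mu_0-\mu_1)\le4, $$
and the lemma follows.
\end{proof}

Next we show that in a matrix with many rows some stack is noticeably
brighter than the average. The positivity of moments in the proof goes
back to Welch \cite{We} and Sidelnikov \cite{Si}; compare also Alon
\cite{Al}.

\begin{lemma}\label{fluctuation}
Let $k$ be even, let $X$ be a Boolean $N\times m$ matrix with column
densities $p_j$, and put $W=\sum_jp_j^k(1-p_j^{k/2})^2$. Let $\ell$ be an
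integer with $1\le\ell\le W/32$ and $N\ge k^2(40m/\ell)^{2\ell+1}$. Then
there is a set $T$ of $k$ rows with
$$ m\,w_T(X)>\sum_jp_j^k+\frac{\sqrt{\ell W}}{200}. $$
\end{lemma}

\begin{proof}
Suppose not, and put $D=\sqrt{\ell W}/200$. Then $\ell/40\le D\le W/200$.
Draw $k$ row indices independently and uniformly. They are distinct except
with probability at most $k^2/N\le(D/m)^{2\ell+1}$. Let $v$ be the
entrywise product of the first $k/2$ rows. With the standard inner product
of $\mathbb R^m$, put
$$ q=\E v=(p_j^{k/2})_j,\qquad y=v-q,\qquad\lambda=\langle q,y\rangle. $$
A prime denotes the same quantity for the other $k/2$ rows. The variable
$$ Z=\langle v,v'\rangle-\|q\|^2=\langle y,y'\rangle+\lambda+\lambda' $$
has mean zero. It is at most $m$, and it is at most $D$ when the indices
are distinct. Hence $\E|Z|=2\E Z_+\le4D$. Since $\lambda=\E(Z\mid v)$, we
obtain $\E|\lambda|\le4D$ and $\E|\langle y,y'\rangle|\le12D$.

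Let $\chi$ be the indicator of $\lambda\ge-4D$ and put $\xi=\chi y$. As
$\E\lambda=0$, Markov's inequality gives $\E\chi\ge\frac12$. Also
$\|\E\xi\|^2=\E\langle\xi,\xi'\rangle\le12D$. Because $v_j\in\{0,1\}$, we
have $\xi_j^2=\chi q_j(1-q_j)+(1-2q_j)\xi_j$. The triangle inequality
yields
\begin{equation}\label{mass}
\Bigl(\sum_j(\E\xi_j^2)^2\Bigr)^{1/2}\ge\tfrac12\sqrt W-\sqrt{12D}
\ge\tfrac14\sqrt W.
\end{equation}

Put $Y=\langle\xi,\xi'\rangle$. Then $|Y|\le m$, and $Y\le9D$ when the
indices are distinct. For all $s\ge1$,
\begin{equation}\label{positive}
\E Y^s=\sum_{j_1,\dots,j_s}(\E\,\xi_{j_1}\cdots\xi_{j_s})^2\ge0.
\end{equation}
Taking $s=2\ell+1$ we find
\begin{equation}\label{odd}
\E|Y|^{2\ell+1}\le2\E Y_+^{2\ell+1}
\le2\bigl((9D)^{2\ell+1}+D^{2\ell+1}\bigr)\le(20D)^{2\ell+1}.
\end{equation}

For $s=2\ell$ we keep only those terms of \eqref{positive} in which $\ell$
different indices occur twice each. With $b_j=(\xi_j\xi'_j)^2\in[0,1]$
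this gives
$$ \E Y^{2\ell}\ge(2\ell-1)!!\;
\E\sum_{\substack{j_1,\dots,j_\ell\\ \text{distinct}}}
b_{j_1}\cdots b_{j_\ell}
\ge\ell!\;\E\Bigl(\sum_jb_j-\ell\Bigr)_+^{\ell}. $$
By \eqref{mass} we have $\E\sum_jb_j\ge W/16$. Jensen's inequality now
shows $\E Y^{2\ell}\ge(\ell W/(32e))^\ell>(20D)^{2\ell}$, contrary to
\eqref{odd}.
\end{proof}

Security forces the {\em average} profiles of $C_0$ and $C_1$ to form a
matching pair. This is not enough, since Lemma \ref{fluctuation} concerns
a single matrix and the profiles within $C_1$ may differ widely. The next
lemma supplies single matrices. Its proof uses the box argument of
Erd\H{o}s \cite{Er}.

\begin{lemma}\label{extract}
Fix $k\ge3$ and let $(k,n)$-schemes be given for infinitely many $n$. Along
a subsequence there are matrices $X_{0,n}$ and $X_{1,n}$, where $X_{c,n}$
consists of at least $\sqrt n$ rows of a member of $C_c$, whose profiles
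converge weakly to a matching pair $\mu_0,\mu_1$.
\end{lemma}

\begin{proof}
Let $r=k-1$. To a matrix $X$ and a tuple $(i_1,\dots,i_r)\in[n]^r$ we
attach the vector $v\in[0,1]^{2^r}$ with coordinates
$$ v_S=w_{\{i_a:\,a\in S\}}(X),\qquad S\subseteq[r]. $$
If $X\in C_c$ and the tuple are chosen uniformly, the distribution of $v$
does not depend on $c$. Pass to a subsequence along which it converges
weakly. Let $H(v)$ be the average of the coordinates $v_S$ with $|S|=2$.
Choose a point $v^*$ which maximizes $H$ on the support of the limit, and
put $H^*=H(v^*)$.

Fix $0<\epsilon<1$. Call a tuple {\em near} if
$\|v-v^*\|_\infty<\epsilon$ and {\em high} if $H(v)\ge H^*+\epsilon$. For
some $\eta>0$ and all large $n$, a tuple is near with probability at least
$2\eta$. It is high with probability $o(1)$. So at least a fraction $\eta$
of the members of $C_c$ have a proportion of at least $\eta$ of near
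tuples, and one of these has a proportion $o(1)$ of high tuples. Fix such
a matrix.

Put $\ell=\lceil r^2/\epsilon\rceil$. Draw lists $A_2,\dots,A_r$ of $\ell$
row indices each, independently and uniformly. Let $A_1$ be the set of all
$i$ for which every tuple in $\{i\}\times A_2\times\dots\times A_r$ is
near. One application of Jensen's inequality for each list gives
$\E|A_1|\ge\eta'n$ with $\eta'=\eta^{\ell^{r-1}}$. Thus
$|A_1|\ge\eta'n/2$ with probability at least $\eta'/2$. With probability
$1-o(1)$, no $r$ distinct positions of one list form a high tuple. For
large $n$ we can fix lists with both properties.

Let $f_a\in[0,1]^m$ be the average of the rows in $A_a$, and use the inner
product $\langle f,g\rangle=\frac1m\sum_jf(j)g(j)$. Then $\|f_a\|^2$ is the
average of $H(v)$ over $A_a^r$. The proportion of high tuples in $A_a^r$ is
$o(1)$ for $a=1$ and at most $r^2/\ell$ for $a>1$. For large $n$ it
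follows that $\|f_a\|^2\le H^*+2\epsilon$ for all $a$. On the other hand,
averaging over $A_1\times\dots\times A_r$ gives
\begin{equation}\label{box}
\Bigl|\frac1m\sum_j\prod_{a\in S}f_a(j)-v^*_S\Bigr|\le\epsilon
\qquad(S\subseteq[r]).
\end{equation}
In particular, the average of $\langle f_a,f_b\rangle$ over $a<b$ is at
least $H^*-\epsilon$. The average of $\|f_a-f_b\|^2$ is therefore at most
$6\epsilon$, and $\|f_a-f_1\|\le2r\sqrt\epsilon$ for every $a$. Replacing
the factors in \eqref{box} by $f_1$ one at a time, we obtain
$$ \Bigl|\frac1m\sum_jf_1(j)^s-v^*_{[s]}\Bigr|
\le\epsilon+2r^2\sqrt\epsilon\qquad(1\le s\le r). $$

The numbers $f_1(j)$ are the column densities of $X_{A_1}$, and
$|A_1|\ge\sqrt n$ for large $n$. The point $v^*$ is the same for both
colors. It remains to let $\epsilon$ tend to zero sufficiently slowly and
to pass to a subsequence along which both profiles converge.
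\end{proof}

A counting argument will exclude degenerate limits.

\begin{lemma}\label{count}
In a $(k,n)$-scheme, let $X\in C_1$ and $|S|=k-2$. Then
$$ n-k+2\le\sum_{j\le(w_S(X)-\tau)m}\binom mj. $$
In particular $m\ge\log_2(n-k+2)$.
\end{lemma}

\begin{proof}
For $i\notin S$ the submatrix $X_{S\cup\{i\}}$ also occurs in a member of
$C_0$, so $w_{S\cup\{i\}}(X)>\tau$. On the columns which are transparent
throughout $S$, row $i$ thus has fewer than $(w_S(X)-\tau)m$ zeros. Two
rows $i\ne i'$ outside $S$ cannot agree on these columns, since then
$w_{S\cup\{i,i'\}}(X)>\tau$.
\end{proof}

\begin{theorem}\label{lower}
There are absolute constants $K$ and $k_0$ with the following property.
Let $k\ge k_0$ and $\alpha\ge0$. Suppose that for infinitely many $n$ there
is a $(k,n)$-scheme with contrast at least $\alpha$ and pixel expansion
$m_n$, where $m_n/\log n\to L\le16^k$. Then for some $u\in(0,1]$
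$$ \alpha\le K\gamma(u)^k\qquad\text{and}\qquad
L\ge\frac{\beta(u)^k}{Kk}. $$
\end{theorem}

\begin{proof}
First let $k\ge4$ be even. In this case we assume only $L\le32^k$. By
Lemma \ref{count} we have $L\ge1$. Take the matrices and the matching pair
of Lemma \ref{extract}. We may assume that the thresholds $\tau_n$ of the
schemes converge to a number $\tau$.

Put $\epsilon=2^{-10k-4}$. We have
$$ \sum_{j\le\epsilon m_n}\binom{m_n}j\le(e/\epsilon)^{\epsilon m_n}
\le e^{2\sqrt\epsilon\,m_n}\le n^{1/2+o(1)}. $$
For large $n$, Lemma \ref{count} therefore gives
$w_S(X)>\tau_n+\epsilon$ for all $X\in C_1$ and $|S|=k-2$. The $s$th moment
of a profile is the mean brightness of $s$ rows drawn with replacement,
and repetitions are negligible in the limit. Hence
\begin{equation}\label{moments}
\int p^k\,d\mu_0\ge\tau+\alpha,\qquad\int p^k\,d\mu_1\le\tau,\qquad
\int p^{k-2}\,d\mu_1\ge\tau+\epsilon.
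\end{equation}

Define $u\in[0,1]$ by $u^{k-3}=\int p^{k-3}(1-p)^2\,d\mu_1$. By
\eqref{moments} and the Cauchy--Schwarz inequality,
$$ \epsilon\le2\int p^{k-2}(1-p)\,d\mu_1\le2u^{(k-3)/2}. $$
Thus $u\ge u_0:=2^{-90}$. H\"older's inequality for the measure
$(1-p)^2\,d\mu_1$, which has mass at most $1$, gives
$$ W_0:=\int p^k(1-p^{k/2})^2\,d\mu_1\ge\int p^k(1-p)^2\,d\mu_1\ge u^k. $$

Put $x=\frac1{40}\min(W_0,1/(kL))$. We apply Lemma \ref{fluctuation} to
$X_{1,n}$ with $\ell=\lfloor xm_n\rfloor$. Its hypotheses hold for large
$n$, since $W/m_n\to W_0$, $N\ge\sqrt n$ and
$$ 2xL\log\frac{40}x\le\frac{\log(1600\,k\,32^k)}{20k}<\frac12. $$
In the limit we obtain $\tau\ge\int p^k\,d\mu_1+\sqrt{xW_0}/200$. Together
with \eqref{moments} and Lemma \ref{chebyshev} this gives
\begin{equation}\label{gap}
\alpha+\frac{\sqrt{xW_0}}{200}\le2\gamma(u)^{k-3}\le K_1\gamma(u)^k,
\qquad K_1=2\gamma(u_0)^{-3}.
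\end{equation}

If $x=W_0/40$, then \eqref{gap} bounds $(u/\gamma(u))^k$ by an absolute
constant. This is impossible for large $k$, because
$u/\gamma(u)\ge u_0/\gamma(u_0)>1$ by Lemma \ref{functions}. So
$x=1/(40kL)$, and \eqref{gap} yields $\alpha\le K_1\gamma(u)^k$ and
$$ \frac1{40kL}\le(200K_1)^2\,\frac{\gamma(u)^{2k}}{u^k}
=\frac{(200K_1)^2}{\beta(u)^k}. $$

Now let $k$ be odd. Fix a value of the last row which occurs in the scheme
and keep only the matrices with this last row. Multiply each other row by
it and delete the last row. The result is a $(k-1,n-1)$-scheme with the
same pixel expansion and contrast. Since $16^k\le32^{k-1}$ for $k\ge5$, the
even case applies. It provides $u\ge u_0$, so $\gamma(u)$ and $\beta(u)$
lie between positive absolute constants. Replacing the exponent $k-1$ by
$k$ therefore only changes $K$.
\end{proof}

\section{Pixel Expansion and Contrast for the Threshold Scheme}

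The bounds of the last two sections involve the same functions $\beta$ and
$\gamma$. Minimizing $\beta$ gives our main result.

\begin{theorem}\label{main}
Let $B=4e^{4G/\pi}$. There are absolute constants $c_1,c_2>0$ such that for
every $k\ge2$ and all sufficiently large $n$,
$$ c_1k^{-1}B^k\log n\le m(k,n)\le c_2k^{51}B^k\log n. $$
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{upper} with $t=\frac12$. For the lower
bound let $L=\liminf_{n\to\infty}m(k,n)/\log n$. It suffices to show that
$L$ is at least a positive absolute constant times $B^k/k$. For $k<k_0$
this follows from Lemma \ref{count}, and for $L>16^k$ it is trivial. In
the remaining case it follows from Theorem \ref{lower}, since
$\beta(u)\ge B$ for all $u$ by Lemma \ref{functions}.
\end{proof}

Finally we prescribe the contrast. By the result of \cite{KS} quoted in
the introduction, contrast of order $a^k$ is possible for large $k$ and
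arbitrarily large $n$ only if $a\le\frac14$.

\begin{theorem}\label{tradeoff}
Fix $0<a\le\frac14$ and let $m_a(k,n)$ be the minimal pixel expansion of a
$(k,n)$-scheme with contrast at least $\frac12a^k$. Put $t=\frac12$ if
$a\le\gamma(\frac12)=0.197\ldots$, and define $t$ by $\gamma(t)=a$
otherwise. Then both
$$ \liminf_{n\to\infty}\frac{m_a(k,n)}{\log n}\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{m_a(k,n)}{\log n} $$
are $(\beta(t)+o(1))^k$ as $k\to\infty$. In particular, they are
$(16+o(1))^k$ for $a=\frac14$.
\end{theorem}

\begin{proof}
Theorem \ref{upper} gives the upper bound. For $a\le\gamma(\frac12)$ the
lower bound is contained in Theorem \ref{main}. Let $a>\gamma(\frac12)$ and
denote the lower limit by $L_k$. If $L_k>16^k$, then $L_k\ge\beta(t)^k$.
For the other large $k$, Theorem \ref{lower} provides numbers $u_k$ with
$$ \gamma(u_k)\ge(2K)^{-1/k}\gamma(t)\qquad\text{and}\qquad
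L_k\ge\frac{\beta(u_k)^k}{Kk}. $$
By Lemma \ref{functions}, the first inequality implies $u_k\ge t-o(1)$ and
hence $\beta(u_k)\ge\beta(t)-o(1)$.
\end{proof}

\section{Conclusions and further remarks}

For many participants, Theorem \ref{main} determines the minimal pixel
expansion in the model of Naor and Shamir up to a power of $k$. We have
made no attempt to reduce the exponent $51$. Theorem \ref{tradeoff} shows
that pixel expansion and contrast cannot be optimized together: contrast
of the optimal order costs an additional factor $(16/B+o(1))^k$, where
$16/B=1.246\ldots$

The following questions remain open.

\begin{enumerate}
\item Theorem \ref{upper} holds for all $n$, but our lower bound uses a
limit argument. Does $m(k,n)=(B+o(1))^k\log n$ hold as soon as $k$ and
$n/k$ tend to infinity?
\item Most known schemes consist of the column permutations of two basis
matrices. Our lower bound covers them, but our construction is not of this
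form. Can the base $B$ be attained with basis matrices?
\item If $\tau$ may depend on the set $T$, as in \cite{ABDS}, then the base
is at most $2e$. What is its true value in that model?
\end{enumerate}

\end{document}
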